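\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\wH}{\widehat H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vb}{\operatorname{vb}_1}

\begin{document}

\title{The Baire property and retracts of totally bounded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous map from a totally bounded group, commutative or not, into a totally bounded abelian group with Baire dual is made up, near each point, of finitely many translated local homomorphisms. It follows that a subgroup $H$ of an abelian group $G$ is a retract for the Bohr topology exactly when $H/B$ is a direct summand of $G/B$ for some finitely generated $B\le H$. This answers in the negative a question asked by van Douwen in 1990. We also show that the Bohr topology of a finitely generated residually finite group, seen merely as a space, determines its virtual first Betti number, and we classify these spaces for groups without non-abelian free subgroups.
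\end{abstract}

\maketitle

\section{Introduction and preliminary facts}

Suppose that $H$ is a totally bounded abelian group whose character group $\wH_p$, taken with the topology of pointwise convergence, is a Baire space. Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta \cite{FHST}, building on \cite{BT,CDT}, showed that $H$ then has no infinite compact subsets. The model case is an abstract abelian group with its Bohr topology, written $H^\#$, whose dual is compact. We show that the same hypothesis governs all continuous maps into $H$ whose domain is an open subset of a totally bounded group $G$. If $f$ is such a map and $a$ is \emph{any} point of its domain, there are local homomorphisms $L_1,\dots,L_n$ with
\[
f(ax)-f(a)\in\{L_1(x),\dots,L_n(x)\}
\]
for all $x$ near the identity (Theorem \ref{main}). The group $G$ need not be abelian, amenable or countable.

Our first motivation is a question of van Douwen \cite{vD}: if $H$ is a countable subgroup of an abelian group $G$, must $H^\#$ be a retract of $G^\#$? Gladdines \cite{Gla} found a countable closed sub\emph{set} that is not a retract. Comfort, Hern\'andez and Trigos-Arrieta \cite{CHT} obtained retractions from continuous cross sections of $G^\#\to(G/H)^\#$. They proved that such sections exist when $H$ is finitely generated, though not in general. Cross sections were studied further in \cite{Dik02} and recently in \cite{FHH}. As far as we know, the question on retracts has remained open; see the survey \cite{DikSurvey}. We characterize the subgroups that are retracts and show that they are exactly those admitting a continuous cross section (Theorem \ref{retract}). For instance, the rationals with squarefree denominator do not form a retract of $\QQ^\#$.

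Our second motivation is the Bohr topology of non-abelian groups. Hern\'andez \cite{Her} proved that a finitely generated group without non-abelian free subgroups is virtually abelian unless its Bohr topology has non-trivial convergent sequences, and Thom \cite{Thom} removed the restriction on free subgroups. We classify up to homeomorphism the Bohr topologies of the residually finite groups in Hern\'andez's class (Theorem \ref{class}). This covers all finitely generated residually finite amenable groups. The main invariant is the virtual first Betti number, and it remains an invariant when free subgroups are present (Theorem \ref{betti}).

The closest earlier results on continuous maps are those of Kunen \cite{Kun}, Dikranjan and Watson \cite{DW}, Dikranjan \cite{Dik01}, and Givens and Kunen \cite{GK}. They use partition arguments to control a map between abelian groups on thin sets, such as the words of a fixed length in an independent set. We use unitary representations and idempotent ultrafilters, which give control on a whole neighbourhood.

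Topological groups are Hausdorff, and \emph{totally bounded} means that finitely many translates of each non-empty open set cover the group. The group $H$ is always abelian and is written additively. The group $G$ is written multiplicatively unless it is assumed abelian. We regard $\TT$ as the unit circle of $\mathbb C$, and $\UU(k)$ is the unitary group with the operator norm. If $H$ is totally bounded, its group $\wH$ of continuous characters determines its topology, and $\wH_p$ is a dense subgroup of the compact group $H^*=\Hom(H,\TT)$ \cite{CR}.

The \emph{Bohr topology} of an abstract group $G$ has as basic neighbourhoods of $1$ the sets $\{x:\|\psi(x)-I\|<\delta\}$, where $\psi\in\Hom(G,\UU(k))$ and $\delta>0$. If it is Hausdorff we call $G$ a \emph{MAP group}, write $G^\#$ for the resulting topological group, and write $bG$ for its completion. It is the finest totally bounded group topology on $G$, and every homomorphism of $G$ into a compact group is continuous on $G^\#$. For Bohr topologies, homomorphisms are continuous and surjective homomorphisms are open. Subgroups of finite index are open and inherit their own Bohr topology. Subgroups of abelian groups also inherit their own Bohr topology.

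We refer to \cite{HS} for the semigroup $\beta G$ of ultrafilters on $G$, in which $A\in pq$ means that $\{x:x^{-1}A\in q\}\in p$. Its smallest ideal is a union of groups, and their identities are the \emph{minimal idempotents}. Taking limits defines a homomorphism $\beta G\to bG$, so every idempotent converges to $1$ in $G^\#$.

When an idempotent $p$ has been fixed, $\lim_x$ is the limit along $p$, and ``for almost all $x$'' means ``on a member of $p$''. The phrase ``for almost all $x,y$'' means that for almost all $x$ the statement holds for almost all $y$, and similarly for three variables. Since $pp=p$, a property holds for almost all $z$ if and only if it holds at $z=xy$ for almost all $x,y$. Likewise, $\lim_zF(z)=\lim_x\lim_yF(xy)$ for every map $F$ into a compact Hausdorff space.

Section 2 builds up to the main theorem, which is its last result. Retracts and non-abelian Bohr topologies are treated in Section 3.

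\section{Limits along idempotents}

\begin{defn}
A \emph{local homomorphism} from a topological group $G$ to $H$ is a continuous map $L$ from an open neighbourhood of $1$ into $H$ such that $L(xy)=L(x)+L(y)$ for all $x,y$ in some neighbourhood $V$ of $1$. We then say that $L$ is \emph{additive on} $V$.
\end{defn}

In the lemmas of this section, $G$ is a MAP group and $H$ is a totally bounded abelian group such that $\wH_p$ is Baire. Moreover, $f\colon G^\#\to H$ is a map that is continuous at $1$ and satisfies $f(1)=0$. The Baire property is used only in the first lemma.

\begin{lem}\label{uniform}
There is $k\ge1$ such that for every $\chi\in H^*$ some $\psi\in\Hom(G,\UU(k))$ satisfies
\begin{equation}\label{control}
\|\psi(x)-I\|<1/k\ \Longrightarrow\ |\chi(f(x))-1|\le1\qquad(x\in G).
\end{equation}
\end{lem}

\begin{proof}
The space $\Hom(G,\UU(k))$ is compact for pointwise convergence. Let $R_k(\epsilon)$ be the set of pairs $(\psi,\chi)\in\Hom(G,\UU(k))\times H^*$ such that $|\chi(f(x))-1|\le\epsilon$ whenever $\|\psi(x)-I\|<1/k$. This set is closed, so its projection $C_k(\epsilon)$ to $H^*$ is compact. Taking direct sums of representations, we see that $C_k(\epsilon)$ increases with $k$ and that
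\[
C_j(1/2)\,C_l(1/2)\subseteq C_{j+l}(1).
\]
Since $f$ is continuous at $1$, the sets $C_j(1/2)$ cover $\wH$. By the Baire property, some $C_j(1/2)$ contains $O\cap\wH$ for a non-empty open set $O\subseteq H^*$. By density it contains $O$. Density and compactness also give $\chi_1,\dots,\chi_n\in\wH$ with $H^*=\bigcup_i\chi_iO$. All the $\chi_i$ lie in one set $C_l(1/2)$, and hence $H^*=C_{j+l}(1)$.
\end{proof}

Call a unitary representation $\pi$ of the abstract group $G\times H$ \emph{$H$-mixing} if all the functions $y\mapsto\langle\pi(1,y)\xi,\eta\rangle$ vanish at infinity on the discrete set $H$. Given an idempotent $p\in\beta G$ and any map $h\colon G\to H$, put
\[
T_h=\lim_x\pi(x,h(x)),
\]
where the limit is taken in the weak operator topology. Multiplication of operators is separately continuous in that topology. Therefore
\begin{equation}\label{product}
h(xy)=a(x)+g(y)\text{ for almost all }x,y\ \Longrightarrow\ T_h=T_aT_g.
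\end{equation}

\begin{lem}\label{rep}
There is an $H$-mixing representation $\pi$ such that $T_f\ne0$ for every idempotent $p\in\beta G$.
\end{lem}

\begin{proof}
Take $k$ from Lemma \ref{uniform}. The compact set $R$ of pairs $(\psi,\chi)$ satisfying \eqref{control} projects onto $H^*$. Hence it carries a Radon probability measure $\mu$ whose image is the Haar measure of $H^*$. Let $m$ be the Haar probability measure of $\UU(k)$, and define $\pi$ on $L^2(R\times\UU(k),\mu\otimes m)$ by
\[
(\pi(x,y)\xi)(\psi,\chi,u)=\chi(y)\,\xi(\psi,\chi,\psi(x)^{-1}u).
\]
The function $y\mapsto\langle\pi(1,y)\xi,\eta\rangle$ is the Fourier transform of an absolutely continuous measure on $H^*$. So $\pi$ is $H$-mixing by the Riemann--Lebesgue lemma.

Let $O=\{u:\|u-I\|<1/(2k)\}$ and let $\xi$ be the indicator function of $R\times O$. If $\psi(x)O$ meets $O$, then $\|\psi(x)-I\|<1/k$, and \eqref{control} gives $\operatorname{Re}\chi(f(x))\ge1/2$. Thus, for every $x\in G$,
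\[
\operatorname{Re}\langle\pi(x,f(x))\xi,\xi\rangle
=\int_R\operatorname{Re}\chi(f(x))\;m(\psi(x)O\cap O)\,d\mu
\ge\tfrac12\langle\pi(x,0)\xi,\xi\rangle .
\]
By \eqref{product}, the contraction $T_0$ is idempotent, so it is an orthogonal projection. It fixes the constant function $\mathbf 1$. Consequently
\[
2\operatorname{Re}\langle T_f\xi,\xi\rangle\ge\|T_0\xi\|^2\ge|\langle\xi,\mathbf 1\rangle|^2=m(O)^2>0.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof. It turns a non-zero weak limit into convergence in norm.

\begin{lem}\label{key}
Let $\pi$ be $H$-mixing, let $p\in\beta G$ be an idempotent, and let $h\colon G\to H$ satisfy $\lim_xh(x)=0$ and $T_h\ne0$. Then there is a vector $\eta\ne0$ with
\[
\lim_x\|\pi(x,h(x))\eta-\eta\|=0.
\]
\end{lem}

\begin{proof}
For maps $g,g'\colon G\to H$, write $g\sim g'$ if $g-g'$ is constant on a member of $p$. In that case $\|T_g\xi\|=\|T_{g'}\xi\|$ for all $\xi$. Otherwise $g-g'$ avoids any given finite set almost everywhere, and mixing gives
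\begin{equation}\label{mix}
g\not\sim g'\ \Longrightarrow\ \lim_x\pi(1,g(x)-g'(x))=0\ \text{ weakly}.
\end{equation}

Fix $\xi$ with $T_h\xi\ne0$. Let $g_1,\dots,g_n$ be pairwise inequivalent and put $\eta_i=T_{g_i}\xi$. By \eqref{mix}, the vectors $\pi(x,g_i(x))^*\eta_i$ are pairwise orthogonal in the limit. Therefore
\[
\sum_i\|\eta_i\|^2=\lim_x\Big\langle\xi,\sum_i\pi(x,g_i(x))^*\eta_i\Big\rangle\le\|\xi\|\Big(\sum_i\|\eta_i\|^2\Big)^{1/2},
\]
that is, $\sum_i\|T_{g_i}\xi\|^2\le\|\xi\|^2$. In particular, the maps $g$ with $\|T_g\xi\|>\|T_h\xi\|/2$ fall into finitely many equivalence classes.

Put $h_x(y)=h(xy)$. Then $T_h\xi=\lim_x\pi(x,0)T_{h_x}\xi$ weakly. Closed balls are weakly closed, so $\|T_{h_x}\xi\|>\|T_h\xi\|/2$ for almost all $x$. As $p$ is an ultrafilter, there is a single map $g$ with $h_x\sim g$ for almost all $x$. In other words, for some $a\colon G\to H$,
\begin{equation}\label{split1}
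h(xy)=a(x)+g(y)\quad\text{for almost all }x,y.
\end{equation}
Computing $h(xyz)$ in two ways gives $a(xy)+g(z)=a(x)+g(yz)$ for almost all $x,y,z$. Fix one $x_0$ for which this holds for almost all $y,z$, and put $l(y)=a(x_0y)-a(x_0)$. After renaming the variables we have
\begin{equation}\label{split2}
g(xy)=l(x)+g(y)\quad\text{for almost all }x,y.
\end{equation}

Let $\eta=T_g\xi$. By \eqref{product}, $T_a\eta=T_h\xi\ne0$ and $T_l\eta=\eta$. The vectors $\pi(x,l(x))\eta$ have the same norm as their weak limit $\eta$, so
\begin{equation}\label{norm}
\lim_x\|\pi(x,l(x))\eta-\eta\|=0.
\end{equation}
It remains to show that $h=l$ almost everywhere. From \eqref{norm} we obtain
\begin{align*}
0\ne T_a\eta&=\lim_x\pi(1,a(x)-l(x))\eta\quad\text{(weakly)},\\
0\ne\langle T_g\xi,\eta\rangle&=\lim_x\langle\pi(1,g(x)-l(x))\xi,\eta\rangle .
\end{align*}
Hence $a\sim l\sim g$ by \eqref{mix}. Subtracting \eqref{split2} from \eqref{split1} now shows that $h\sim g$. Thus $h=l+c$ almost everywhere for some $c\in H$. Finally, apply a character $\chi\in\wH$ to \eqref{split2} and take limits. This yields $\lim_x\chi(l(x))=1$. Since also $\lim_x\chi(h(x))=1$, we get $\chi(c)=1$ for every $\chi\in\wH$, so $c=0$.
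\end{proof}

A \emph{seminorm} on a group is a function $\nu\ge0$ with $\nu(1)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. The following is a form of the known link between minimal idempotents and almost periodicity; compare \cite{Ber}.

\begin{lem}\label{seminorm}
Let $p\in\beta G$ be a minimal idempotent. Every seminorm $\nu$ on $G$ with $\lim_x\nu(x)=0$ is continuous on $G^\#$.
\end{lem}

\begin{proof}
For $\epsilon>0$, the set $A=\{\nu<\epsilon\}$ belongs to $p$. Since $p$ lies in the smallest ideal, finitely many left translates of $\{x:x^{-1}A\in p\}$ cover $G$ \cite[Theorem 4.39]{HS}. This set is contained in $AA^{-1}\subseteq\{\nu<2\epsilon\}$. So the left invariant pseudometric $\nu(x^{-1}y)$ is totally bounded, and its Hausdorff completion $X$ is compact. Left translation gives a homomorphism of $G$ into the compact group of isometries of $X$, and this homomorphism is continuous on $G^\#$. Since $\nu(x)$ is the distance by which $x$ moves the base point, $\nu$ is continuous.
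\end{proof}

\begin{lem}\label{local}
For every minimal idempotent $p\in\beta G$ there is a local homomorphism from $G^\#$ to $H$ that agrees with $f$ on a member of $p$.
\end{lem}

\begin{proof}
Since $p$ converges to $1$, we have $\lim_xf(x)=0$. Lemmas \ref{rep} and \ref{key} give an $H$-mixing $\pi$ and a unit vector $\eta$ such that $\pi(x,f(x))\eta\to\eta$ in norm along $p$. For finite $S\subseteq\wH$, define seminorms on $G\times H$ and on $G$ by
\[
N_S(x,y)=\|\pi(x,y)\eta-\eta\|+\sum_{\chi\in S}|\chi(y)-1|,\qquad \nu_S(x)=\inf_{y\in H}N_S(x,y).
\]
We have $\lim_xN_S(x,f(x))=0$. So each $\nu_S$ is continuous on $G^\#$ by Lemma \ref{seminorm}.

By mixing, $\|\pi(1,y)\eta-\eta\|\ge1$ for all but finitely many $y$. We can therefore fix $S_0$ and $\delta>0$ such that $N_{S_0}(1,y)\ge3\delta$ for all $y\ne0$. For each $x$ in the open set $V=\{\nu_{S_0}<\delta\}$ there is then exactly one $L(x)\in H$ with $N_{S_0}(x,L(x))<\delta$. If $x,x',xx'\in V$, then
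\[
N_{S_0}\big(1,L(x)+L(x')-L(xx')\big)<3\delta,
\]
so $L(xx')=L(x)+L(x')$.

If $S\supseteq S_0$ and $\nu_S(x)<\epsilon\le\delta$, uniqueness gives $N_S(x,L(x))<\epsilon$. Hence $L$ is continuous at $1$, and by additivity it is continuous on $V$. Finally, $L=f$ on the set $\{x:N_{S_0}(x,f(x))<\delta\}$, which belongs to $p$.
\end{proof}

To pass from ultrafilters to neighbourhoods we need enough minimal idempotents. The argument extends one used for rotations of the circle in \cite{BHK}.

\begin{lem}\label{central}
Let $\mathcal W$ be a family of non-empty open subsets of $G^\#$ that is closed under finite intersections and contains a neighbourhood base at $1$. Then some minimal idempotent contains $\mathcal W$.
\end{lem}

\begin{proof}
Take an ultrafilter $q\supseteq\mathcal W$ and an element $s$ of the smallest ideal. Then $qs$ lies in a group whose identity $p$ is a minimal idempotent. Hence $p=qr$ for some $r\in\beta G$. Both $p$ and $q$ converge to $1$, so $r$ does too. If $W\in\mathcal W$ and $x\in W$, then $x^{-1}W$ is a neighbourhood of $1$ and so belongs to $r$. It follows that $W\in qr=p$.
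\end{proof}

We are ready for the main theorem.

\begin{thm}\label{main}
Let $G$ be a totally bounded group and $U$ an open subset of $G$. Let $H$ be a totally bounded abelian group such that $\wH_p$ is Baire. A map $f\colon U\to H$ is continuous if and only if for every $a\in U$ there are local homomorphisms $L_1,\dots,L_n$ from $G$ to $H$ such that
\[
f(ax)-f(a)\in\{L_1(x),\dots,L_n(x)\}
\]
for all $x$ in a neighbourhood of $1$.
\end{thm}

\begin{proof}
The condition clearly implies continuity at $a$. For the converse we may assume that $a=1$ and $f(1)=0$, and we extend $f$ by $0$ outside $U$.

Suppose first that $G=G^\#$ and that the conclusion fails. Consider the sets
\[
\{x\in V:f(x)\ne L_i(x)\text{ for }1\le i\le n\},
\]
where $n\ge0$, the $L_i$ are local homomorphisms, and $V\subseteq U$ is an open neighbourhood of $1$ on which they are all defined. These sets are non-empty by assumption, and they are open because $f$ is continuous on $U$. By Lemma \ref{central} they all belong to one minimal idempotent. This contradicts Lemma \ref{local}.

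Now let the topology $\tau$ of $G$ be any totally bounded group topology. It is coarser than the Bohr topology, so the first case applies. It gives a Bohr open neighbourhood $V\subseteq U$ of $1$ and local homomorphisms $L_i$ of $G^\#$, additive on $V$, such that the sets $C_i=\{x\in V:f(x)=L_i(x)\}$ cover $V$. These finitely many sets are Bohr closed in $V$. Those with non-empty Bohr interior therefore still cover $V$, and we discard the others.

Choose $b_i$ in the Bohr interior of $C_i$. The map $g_i(x)=f(b_ix)-f(b_i)$ is $\tau$-continuous on $b_i^{-1}U$ and equals $L_i$ on a Bohr neighbourhood of $1$. Hence there is a Bohr neighbourhood $W$ of $1$ such that, for all $x,y\in W$ and all $i$,
\[
g_i(xy)=g_i(x)+g_i(y),\qquad f(x)\in\{g_1(x),\dots,g_n(x)\}.
\]
Take a $\tau$-open set $O\ni1$ with $OO\subseteq U\cap\bigcap_ib_i^{-1}U$. By continuity, both relations persist for $x,y\in O\cap\overline W$, where closures refer to $\tau$.

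It remains to check that $\overline W$ is a $\tau$-neighbourhood of $1$. Choose a Bohr neighbourhood $Z$ of $1$ with $Z^{-1}Z\subseteq W$. Finitely many translates of $\overline Z$ cover $G$, so $\overline Z$ has non-empty $\tau$-interior. Thus $\overline Z^{\,-1}\overline Z$ is a $\tau$-neighbourhood of $1$ contained in $\overline W$.
\end{proof}

\section{Applications of the main theorem}

A single local homomorphism does not suffice in Theorem \ref{main}. Define $f\colon\ZZ^\#\to\ZZ^\#$ by $f(x)=x$ if $\sin x>0$ and $f(x)=0$ otherwise. This map is continuous, but $f(x)+f(-x)\ne0$ for all $x\ne0$. One local homomorphism does suffice at a dense set of points.

\begin{cor}\label{dense}
Let $f\colon U\to H$ be a continuous map as in Theorem \ref{main}. The points $b$ for which $x\mapsto f(bx)-f(b)$ is a local homomorphism are dense in $U$.
\end{cor}

\begin{proof}
Given $a\in U$, let $V$ be any sufficiently small open neighbourhood of $1$, so that the conclusion of Theorem \ref{main} holds on $V$ and the $L_i$ are additive on $V$. One of the relatively closed sets $\{x\in V:f(ax)-f(a)=L_i(x)\}$ has an interior point $c$. For $x$ near $1$ we get $f(acx)-f(ac)=L_i(cx)-L_i(c)=L_i(x)$.
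\end{proof}

A subgroup of infinite index may miss this dense set altogether. For retractions we therefore need the theorem at every point.

\begin{cor}\label{linear}
Let $H$ be an abelian subgroup of a totally bounded group $G$, and suppose that $\wH_p$ is Baire. If $H$ is a retract of an open subset of $G$, then some local homomorphism from $G$ to $H$ fixes every point of $H$ near the identity.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the retraction at the identity, and choose $V$ as in the previous proof. The relatively closed sets $\{x\in V\cap H:L_i(x)=x\}$ cover $V\cap H$. One of them has an interior point $c$ in $H$. Then $L_i(x)=L_i(c+x)-L_i(c)=x$ for all $x\in H$ near the identity.
\end{proof}

We next translate local homomorphisms of Bohr topologies into algebra.

\begin{lem}\label{global}
Let $G$ be a MAP group and $L$ a local homomorphism from $G^\#$ to $H^\#$. There is a subgroup $G_0$ of finite index in $G$ with the following properties.
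\begin{enumerate}
\item There are a finitely generated subgroup $B\le H$ and a homomorphism $\lambda\colon G_0\to H/B$ such that $\lambda(x)=L(x)+B$ for all $x$ near $1$.
\item If $H=\ZZ^n$, there is a homomorphism $\rho\colon G_0\to\RR^n$ such that $L(x)-\rho(x)\to0$ in $\RR^n$ as $x\to1$ in $G^\#$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a symmetric, conjugation invariant neighbourhood $V$ of $1$ such that $L(xyz)=L(x)+L(y)+L(z)$ for $x,y,z\in V$. The subgroup $G_0=\langle V\rangle$ is open, so it has finite index.

For a symmetric invariant neighbourhood $W\subseteq V$ of $1$, put $\Lambda_W=\{(x,L(x)):x\in W\}$. These sets are symmetric, and $\Lambda_W\Lambda_W=\Lambda_{WW}$ if $WW\subseteq V$. They are invariant under conjugation by $G_0\times H$, because $L(gxg^{-1})=L(x)$ for $g,x\in V$. So they form a base at the identity of a Hausdorff group topology on $G_0\times H$. The subgroup $H=\{1\}\times H$ is discrete and central.

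Finitely many translates of any $\Lambda_W$ cover $\Lambda_V$. Hence the completion $E$ of $G_0\times H$ is locally compact, and $\overline{\Lambda_V}$ is compact. Moreover $E/H$ is compact, because finitely many translates of $V$ cover $G_0$.

(1) Let $\Gamma=\langle\Lambda_V\rangle$ and $B=\Gamma\cap H$. As $\Gamma$ projects onto $G_0$, finitely many translates of $\Lambda_VB$ cover $\Gamma$. Thus $B$ is a discrete cocompact subgroup of $\overline\Gamma$, a group generated by the compact set $\overline{\Lambda_V}$. A closed cocompact subgroup of a compactly generated locally compact group is compactly generated \cite{MS}. So $B$ is finitely generated. Define $\lambda(x)=y+B$ whenever $(x,y)\in\Gamma$.

(2) Choose a continuous function $v\ge0$ of compact support on $E$ with $\sum_{y\in H}v(zy)=1$ for all $z\in E$. The continuous map $\phi(z)=-\sum_{y\in H}v(zy)\,y$ from $E$ to $\RR^n$ satisfies $\phi(zy)=\phi(z)+y$ for $y\in H$. Hence $\phi(gz)-\phi(z)$ depends only on $g$ and the coset $zH$. Using the Haar probability measure of $E/H$, put
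\[
t(g)=\int_{E/H}\big(\phi(gz)-\phi(z)\big)\,d(zH).
\]
By invariance of the measure, $t\colon E\to\RR^n$ is a continuous homomorphism. It is the identity on $H$. Set $\rho(x)=-t(x,0)$. Then $L(x)-\rho(x)=t(x,L(x))$, which tends to $0$ as $x\to1$.
\end{proof}

We shall use the following result of \cite{CHT}: if $B$ is a finitely generated subgroup of an abelian group $G$, then the quotient map $G^\#\to(G/B)^\#$ has a continuous cross section, that is, a continuous right inverse.

\begin{thm}\label{retract}
For a subgroup $H$ of an abelian group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H^\#$ is a retract of $G^\#$.
\item[(b)] $H^\#$ is a retract of an open subset of $G^\#$.
\item[(c)] $H/B$ is a direct summand of $G/B$ for some finitely generated subgroup $B\le H$.
\item[(d)] The quotient map $G^\#\to(G/H)^\#$ has a continuous cross section.
\end{enumerate}
\end{thm}

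\begin{proof}
Clearly (a) implies (b).

Assume (b). The dual of $H^\#$ is compact, hence Baire. Corollary \ref{linear} and Lemma \ref{global}(1) give a subgroup $G_0$ of finite index, a finitely generated $B\le H$, and a homomorphism $\lambda\colon G_0\to H/B$ with $\lambda(x)=x+B$ for all $x\in H$ near $0$. We enlarge $B$ twice, keeping it finitely generated and composing $\lambda$ with the quotient map each time.

First write $G=G_0+C$ with $C$ finitely generated, and enlarge $B$ so that $\lambda$ vanishes on $G_0\cap C$. Then $\lambda$ extends to $G$ by $\lambda(C)=0$. Next, the homomorphism $x\mapsto\lambda(x)-(x+B)$ on $H^\#$ has open kernel and hence finite image. Enlarge $B$ so that this image is trivial. Now $\lambda(x)=x+B$ for all $x\in H$. So $\lambda$ induces a projection of $G/B$ onto $H/B$, which proves (c).

If (c) holds, then $G/B\to G/H$ has a homomorphic cross section. Composing it with a continuous cross section of $G^\#\to(G/B)^\#$ gives (d).

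Finally, if $s$ is a cross section as in (d), then $x\mapsto x-s(x+H)+s(H)$ is a retraction of $G^\#$ onto $H^\#$.
\end{proof}

This answers van Douwen's question. It also identifies the absolute retracts introduced in \cite{CHT}.

\begin{cor}\label{vD}
The space $H^\#$ is a retract of $G^\#$ for every abelian group $G\ge H$ if and only if $H/B$ is divisible for some finitely generated $B\le H$. In each of the following cases $G$ is countable and $H^\#$ is not a retract of $G^\#$:
\begin{enumerate}
\item $G=\QQ$, and $H$ consists of the rationals with squarefree denominator;
\item $G=\bigoplus_\omega\ZZ/4\ZZ$ and $H=2G$.
\end{enumerate}
\end{cor}

\begin{proof}
Every abelian group embeds in a divisible one, direct summands of divisible groups are divisible, and divisible subgroups are direct summands. So the first assertion follows from Theorem \ref{retract}.

Let $B\le H$ be finitely generated. In case (1), $H/B$ is either $H$ or a non-zero torsion group with finite primary components. It is therefore not divisible, and so it is not a direct summand of $\QQ/B$. In case (2), every homomorphism $G/B\to H/B$ vanishes on $2(G/B)=H/B\ne0$, so none is a projection.
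\end{proof}

In non-abelian groups, topological retractions lead to the virtual retractions of geometric group theory.

\begin{cor}\label{virtual}
Let $G$ be a finitely generated residually finite group and let $H\cong\ZZ^n$ be a subgroup. The identity of $H$ extends to a continuous map $G^\#\to H^\#$ if and only if some subgroup of finite index in $G$ retracts homomorphically onto a subgroup of finite index in $H$.
\end{cor}

\begin{proof}
If the extension exists, then $H$ inherits its own Bohr topology from $G^\#$. Take $L$ from Corollary \ref{linear}, and take $G_0$ and $\rho$ from Lemma \ref{global}(2). The homomorphism $x\mapsto\rho(x)-x$ on $H\cap G_0$ is bounded near the identity. By total boundedness it is bounded, hence zero. So $H\cap G_0$ embeds in the finitely generated abelian group $G_0/[G_0,G_0]$. Its image is a direct summand of a subgroup of finite index, and the preimage of that subgroup retracts onto $H\cap G_0$.

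Conversely, let $\theta\colon G_1\to H_1$ be a homomorphic retraction between subgroups of finite index in $G$ and $H$. As $H$ is torsion-free, $\theta$ is injective on $H\cap G_1$, whence $H\cap G_1=H_1$. Choose representatives $t$ of the left cosets of $G_1$, taking $t\in H$ whenever possible. For $x\in G_1$, send $tx$ to $t\theta(x)$ if $t\in H$, and to the identity otherwise. This is the required extension.
\end{proof}

For a finitely generated group $G$, the \emph{virtual first Betti number} $\vb(G)\in\{0,1,\dots,\infty\}$ is the supremum of $\dim\Hom(G_0,\RR)$ over the subgroups $G_0$ of finite index.

\begin{thm}\label{betti}
Let $G$ be a finitely generated residually finite group and let $n\ge1$. Then $\vb(G)\ge n$ if and only if some non-empty open subset of $G^\#$ admits a continuous open map to $(\ZZ^n)^\#$. In particular, $\vb(G)$ depends only on the homeomorphism type of $G^\#$.
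\end{thm}

\begin{proof}
If $\vb(G)\ge n$, some subgroup of finite index maps homomorphically onto $\ZZ^n$. This map is continuous and open for the Bohr topologies.

Conversely, let $f$ be a continuous open map as in the statement. By Corollary \ref{dense} and Lemma \ref{global}(2), there are a non-empty open set $W$, a subgroup $G_0$ of finite index, and a homomorphism $\rho\colon G_0\to\RR^n$ such that $f(W)$ lies within bounded distance of the linear span of $\rho(G_0)$. Finitely many translates of the open set $f(W)$ cover $\ZZ^n$, so this span is $\RR^n$. The $n$ coordinates of $\rho$ are thus linearly independent.
\end{proof}

For the classification we need one more lemma, a standard back-and-forth argument.

\begin{lem}\label{bf}
Let $K_0,K_1,\dots$ be countable topological groups and put $P_n=\prod_{i<n}K_i$. If $D$ and $D'$ are countable subspaces of $\prod_iK_i$ that project onto every $P_n$, then $D$ and $D'$ are homeomorphic.
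\end{lem}

\begin{proof}
Any continuous maps $c_n\colon P_n\to K_n$ define a homeomorphism $\Phi$ of the product by $\Phi(x)(n)=c_n(x|_n)\,x(n)$. It induces a bijection $\Phi_n$ of $P_n$ that depends only on $c_0,\dots,c_{n-1}$. We choose the $c_n$ so that $\Phi(D)=D'$.

At each stage we have chosen $c_0,\dots,c_{n-1}$ and finitely many pairs $(a_j,b_j)\in D\times D'$, with the points $a_j|_n$ distinct and $\Phi_n(a_j|_n)=b_j|_n$. We can always increase $n$. Indeed, $P_n$ is countable and hence zero-dimensional, so there is a locally constant $c_n$ with $c_n(a_j|_n)=b_j(n)a_j(n)^{-1}$ for all $j$.

Given a new point $a\in D$, increase $n$ at least once and until $a|_n$ differs from all the $a_j|_n$. Then pair $a$ with a point $b\in D'$ such that $b|_n=\Phi_n(a|_n)$. A new point of $D'$ is treated symmetrically. Alternating the two steps exhausts both sets.
\end{proof}

Let $\mathbf Q$ be the space of rationals with its usual topology. Let $\Sigma$ be the subspace of $(\ZZ^\#)^\omega$ consisting of the finitely supported sequences.

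\begin{thm}\label{class}
Let $G$ be an infinite, finitely generated, residually finite group without non-abelian free subgroups, and let $r=\vb(G)$. Then $G^\#$ is homeomorphic to
\begin{enumerate}
\item $(\ZZ^\#)^r$, if $G$ is virtually abelian;
\item $\mathbf Q\times(\ZZ^\#)^r$, if $r<\infty$ and $G$ is not virtually abelian;
\item $\Sigma$, if $r=\infty$.
\end{enumerate}
Two such groups have homeomorphic Bohr topologies if and only if they have the same virtual first Betti number and both or neither are virtually abelian.
\end{thm}

\begin{proof}
Choose normal subgroups $G_1\ge G_2\ge\cdots$ of finite index such that every subgroup of finite index contains one of them. Let $G_n/N_n\cong\ZZ^{r_n}$ be the largest torsion-free abelian quotient of $G_n$. Put $N_0=G$ and $r_0=0$. The $N_n$ form a decreasing chain of normal subgroups of $G$ with trivial intersection, and the $r_n$ are non-decreasing with supremum $r$. Set $Q_n=G/N_n$.

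Let $\psi\in\Hom(G,\UU(k))$. By the Tits alternative \cite{Tits}, a finitely generated linear group without non-abelian free subgroups is virtually solvable. So the identity component of $\overline{\psi(G)}$ is a torus, and $\psi(G)$ is virtually free abelian. Therefore $\psi$ factors through some $Q_n$. It follows that $G^\#$ embeds topologically in $\varprojlim Q_n^\#$.

The map $Q_{n+1}\to Q_n$ sends $G_{n+1}/N_{n+1}$ onto a free abelian subgroup of rank $r_n$ and finite index. This surjection splits. Extending a splitting coset by coset gives a continuous cross section $s_n$ of $Q_{n+1}^\#\to Q_n^\#$. Let $K_n\le Q_{n+1}^\#$ be the kernel. Then $(q,k)\mapsto s_n(q)k$ is a homeomorphism $Q_n^\#\times K_n\to Q_{n+1}^\#$ that commutes with the maps to $Q_n^\#$.

These homeomorphisms identify $\varprojlim Q_n^\#$ with $\prod_nK_n$. They identify $G^\#$ with a countable subspace that projects onto all the finite initial products. By Lemma \ref{bf}, $G^\#$ is homeomorphic to the subspace of finitely supported elements of $\prod_nK_n$.

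Each $K_n$ has an open subgroup of finite index isomorphic to $(\ZZ^\#)^{r_{n+1}-r_n}$. As a pointed space it is therefore $F_n\times(\ZZ^\#)^{r_{n+1}-r_n}$, with $F_n$ finite. Note also that $F\times\ZZ^\#$ is homeomorphic to $\ZZ^\#$ for every non-empty finite $F$, as the cosets of $|F|\ZZ$ show.

If $r=\infty$, we absorb each $F_n$ into its own copy of $\ZZ^\#$ and obtain $\Sigma$. If $r<\infty$, we obtain $Y\times(\ZZ^\#)^r$, where $Y$ consists of the finitely supported points of $\prod_nF_n$. The space $Y$ is finite exactly when $N_n$ is trivial for large $n$, that is, when $G$ is virtually abelian. In that case $r\ge1$ and $Y$ can be absorbed. Otherwise $Y$ is countable, metrizable and without isolated points, so it is homeomorphic to $\mathbf Q$ by Sierpi\'nski's theorem.

The last assertion now follows from Theorem \ref{betti}, since $(\ZZ^\#)^r$ has no infinite compact subsets \cite{FHST} whereas $\mathbf Q$ does.
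\end{proof}

For example, the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$ gives $\mathbf Q\times\ZZ^\#$, the integral Heisenberg group gives $\mathbf Q\times(\ZZ^\#)^2$, and $\ZZ\wr\ZZ$ gives $\Sigma$. The hypothesis on free subgroups cannot be omitted.

\begin{prop}\label{free}
If $F$ is the free group of rank two, then $F^\#$ is not homeomorphic to any subspace of $(\ZZ^\#)^\omega$.
\end{prop}

\begin{proof}
Suppose that $(f_j)_{j<\omega}$ is an embedding that sends $1$ to $0$. Homomorphisms into $\RR$ vanish on commutators. So Theorem \ref{main} and Lemma \ref{global}(2) give, for each $m$, a subgroup $G_m\le F$ of finite index, a finite-dimensional unitary representation $\psi_m$ of $F$, and $\delta_m>0$ such that $f_0,\dots,f_m$ vanish on
\[
Z_m=\{x\in[G_m,G_m]:\|\psi_m(x)-I\|<\delta_m\}.
\]
Every neighbourhood of $1$ in $F^\#$ then contains some $Z_m$.

Each compact Lie group $\overline{\psi_m(F)}$ has only countably many finite-dimensional representations up to equivalence. On the other hand, there are uncountably many inequivalent representations $F\to SO(3)$ with dense image. Choose one of them, $\sigma$, that factors continuously through none of the groups $\overline{\psi_m(F)}$.

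Since $SO(3)$ is simple, the closure of $(\psi_m,\sigma)(F)$ contains $\{I\}\times SO(3)$. Since $SO(3)$ is connected and perfect, so does the closure of $(\psi_m,\sigma)([G_m,G_m])$. Hence $\sigma(Z_m)$ is dense in $SO(3)$ for every $m$. This contradicts the continuity of $\sigma$.
\end{proof}

The first case not covered by our results seems to be the following.

\begin{prob}
Let $F$ be the free group of rank two. Is $F^\#$ homeomorphic to $(F\times F)^\#$?
\end{prob}

\end{document}
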